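# STRING-JUNCTION INTERCEPT AND Λ-BARYON PRODUCTION IN π±N INTERACTIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

At high energy the $\Lambda/\bar\Lambda$ asymmetry in $\pi N$ collisions is governed by the intercept $\alpha_{SJ}$ of string-junction exchange. We calculate this intercept in the leading logarithmic approximation of QCD, assuming that strings are counted by total colour. The mean cubic Casimir of the scattered nucleon partons obeys the linear odderon equation to all orders in the pion field. The odderon solution with unit intercept decouples, and $\alpha_{SJ}$ takes the Janik–Wosiek value $1-0.24717\,(3\alpha_s/\pi)$. The opposite limit of complete colour randomization is also solved. There the baryon number carried past $N$ gluons behaves as $\sqrt3/(\pi N)$, and the net $\Lambda$ spectrum falls as a power of the rapidity distance.

## 1. INTRODUCTION

In the Quark–Gluon String Model (QGSM), inclusive spectra are built from fragmentation functions whose limiting powers are fixed by Regge intercepts. A baryon contains a string junction (SJ) [1], which can carry baryon number far in rapidity without any valence quark [2, 3]. This gives a term $\varepsilon z^{1-\alpha_{SJ}}$ in the diquark fragmentation function.

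Fits have used $\alpha_{SJ}=0.5$ [4] and $\alpha_{SJ}=0.9$ [5]. Arakelyan, Merino and Shabelski [6] found that the data on $\Lambda$ production by pion beams allow both values.

Theory has not settled the question. Duality suggests $\alpha_{SJ}\simeq1/2$ [1]. Its recent refinement [7] gives 0.5 or 0.26, depending on how correlations between strings are assigned, and leaves a three-string correlation undetermined. Kopeliovich and Zakharov [2] identified the perturbative mechanism as the exchange of two gluons in a colour decuplet, which has unit intercept at lowest order (see the review [8]). Merino, Ryzhinskiy and Shabelski [9] suggested that the SJ exchange could be the odderon. We know of no derivation of this identification. It would not by itself fix $\alpha_{SJ}$, since there are two families of odderon solutions, those of Janik and Wosiek (JW) [10] and of Bartels, Lipatov and Vacca (BLV) [11].

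Here we sum all leading logarithms of the decuplet mechanism. The resulting exchange is the JW odderon, so that

$$
\alpha_{SJ}=1-0.24717\,\bar\alpha_s ,\qquad \bar\alpha_s=3\alpha_s/\pi . \tag{1}
$$

The inputs are the Wilson-line formalism at fixed coupling [12], the string-counting rule stated in Section 2, and the published odderon spectrum. The number in Eq. (1) is taken from [10]. What is new is that it governs baryon number transfer.

We then solve a statistical model of very strong absorption, which Pratt [13] studied numerically, and obtain the shape of the net $\Lambda$ spectrum in that limit.

## 2. INCLUSIVE SPECTRA OF NET BARYONS AND COLOUR EXCHANGE

Cut the total rapidity interval $Y$ at a distance $\eta$ from the nucleon and $y=Y-\eta$ from the pion. After the collision, the partons on the nucleon side are in an SU(3) representation $R=(p,q)$ with probability $w_R$. Here $p-q$ is divisible by 3.

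Our assumption about hadronization is that of the colour-rope picture [13, 14]: $p$ strings of one orientation and $q$ of the other cross the cut, and each breaks by $q\bar q$ creation. The nucleon side then gains $p$ antiquarks and $q$ quarks, so the baryon number moved across the cut is

$$
j_R=(p-q)/3 . \tag{2}
$$

An octet gives the two strings of a cut pomeron and $j=0$. A decuplet gives the three strings of [2] and $j=1$.

Define

$$
F=\sum_R w_R\,j_R ,\qquad \sigma_J(\eta,y)=\int d^2b\;\overline{F},
$$

where the bar averages over the configurations of the unpolarized hadrons. Since $F$ is the mean baryon number on the pion side, the SJ part of the net spectrum is

$$
\frac{d\sigma_\Lambda}{dy}-\frac{d\sigma_{\bar\Lambda}}{dy}
=v_0\,(\partial_y-\partial_\eta)\,\sigma_J(\eta,y). \tag{3}
$$

Here $v_0$ is the probability that three sea quarks form a $\Lambda$. The quark combinatorics of [6] gives $v_0\simeq0.14$.

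The intercept is defined by $\sigma_J\propto e^{(\alpha_{SJ}-1)\eta}$ at fixed $y$, up to powers of $\eta$. As usual, it refers to the exchange before absorptive corrections, that is, to the lowest order in the pion field at which $F\ne0$.

With $k=p+1$ and $l=q+1$, the dimension and Casimirs of $R$ are

$$
d_R=\tfrac12kl(k+l),\qquad C_2+1\equiv r^2=\tfrac13(k^2+kl+l^2),\qquad C_3=\tfrac16\,j_R D, \tag{4}
$$

where

$$
D=(2k+l)(k+2l)=6r^2+3kl,\qquad 9kl\le D\le 9r^2 . \tag{5}
$$

The normalization is $C_3=d^{abc}Q^aQ^bQ^c$, with $Q^a$ the total colour charge. For the decuplet $C_3=9$. Together with $F$ we consider

$$
K=\sum_R w_R\,C_3(R). \tag{6}
$$

This is the transferred baryon number with a weight between $C_2+1$ and $\frac32(C_2+1)$. The cubic Casimir has been connected with the odderon field of a nucleus in [15], and with baryon transport in [13].

Let $|\Psi_\eta\rangle$ be the colour-singlet state of three quarks at transverse positions $x_1,x_2,x_3$, together with all gluons within the rapidity distance $\eta$. The pion and the remaining gluons act on it through Wilson lines $U(x)$, whose distribution depends on $y$ [12]. The eikonal operator $S[U]$ rotates the colour of a parton at $x$ by $U(x)$, so $S[U]S[V]=S[UV]$. The elastic matrix element in an arbitrary field $V$ is

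$$
\Sigma_{123}(\eta;V)=\langle\Psi_\eta|S[V]|\Psi_\eta\rangle .
$$

The projector on $R$ is $d_R\int dg\,\chi_R^*(g)\,S[g]$, where $g$ is a constant SU(3) matrix and $\chi_R$ is the character. Its expectation value in the outgoing state $S[U]|\Psi_\eta\rangle$ is

$$
w_R=d_R\int dg\;\chi_R^*(g)\,\Sigma_{123}(\eta;U^\dagger gU). \tag{7}
$$

Later interactions among these partons conserve their total colour and do not change $w_R$. The colour content of inelastic events is therefore determined by an elastic amplitude in the auxiliary field $U^\dagger(x)gU(x)$.

## 3. INTERCEPT OF THE STRING-JUNCTION EXCHANGE

We first show that $K$ obeys a closed linear equation. In the leading logarithmic approximation (LLA),

$$
\Sigma_{123}(\eta)=e^{\eta H}B_{123},\qquad
B_{123}=\tfrac16\,\epsilon_{abc}\,\epsilon_{a'b'c'}V_{aa'}(x_1)V_{bb'}(x_2)V_{cc'}(x_3),
$$

where $H$ is the Balitsky–JIMWLK operator. Its action on $B_{123}$ is known ([16], Eq. (2.35)):

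$$
HB_{123}=\frac{\bar\alpha_s}{4\pi}\int\!\frac{d^2x_4\,x_{12}^2}{x_{14}^2x_{24}^2}
\big[B_{144}B_{234}+B_{244}B_{134}-B_{344}B_{124}-B_{123}\big]+\text{cyclic}. \tag{8}
$$

The operator $H$ is real. It is an integral over $z$ of squares of the first-order operators

$$
\int d^2x\,\frac{(x-z)_i}{(x-z)^2}\,\big[V^{ab}(z)J_R^b(x)-J_L^a(x)\big],
$$

where $V^{ab}$ is the adjoint matrix and $J_{L,R}$ generate left and right rotations of $V(x)$. These vector fields vanish at $V=1$. Hence, for $V=e^{i\phi}$, the evolution never lowers the order in $\phi$.

Colour neutrality gives $B=1+O(\phi^2)$, and the quadratic term is real. It follows that

$$
{\rm Im}(BB')={\rm Im}\,B+{\rm Im}\,B'+O(\phi^5).
$$

Take the imaginary part of Eq. (8) and apply $e^{\eta H}$. The remainder stays $O(\phi^5)$, so the cubic term of ${\rm Im}\,\Sigma$ obeys the linearized equation exactly.

Now put $g=e^{i\theta^at^a}$. Then $\Sigma(\eta;U^\dagger gU)$ is the mean of $e^{i\theta^aQ^a}$ in the outgoing state, and

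$$
K_{123}(\eta)=-\,d^{abc}\frac{\partial^3}{\partial\theta^a\partial\theta^b\partial\theta^c}\,
{\rm Im}\,\Sigma_{123}(\eta;U^\dagger gU)\Big|_{\theta=0}. \tag{9}
$$

The auxiliary field is $\phi(x)=\theta^aU^\dagger(x)t^aU(x)$. It is linear in $\theta$, however strong $U$ is. Equation (9) is thus a fixed linear operation on the cubic term alone, and

$$
\begin{aligned}
\partial_\eta K_{123}=\frac{\bar\alpha_s}{4\pi}\int\!\frac{d^2x_4\,x_{12}^2}{x_{14}^2x_{24}^2}
\big[&K_{234}+K_{134}-K_{123}-K_{344}\\
&+K_{144}+K_{244}-K_{124}\big]+\text{cyclic}.
\end{aligned} \tag{10}
$$

This holds for every $U$, with no nonlinear corrections.

The first line of Eq. (10) is the coordinate form [17] of the Bartels–Kwieciński–Praszałowicz (BKP) equation for the odderon [18]. The second line does not depend on $x_3$. Terms of this kind drop out of the three-gluon coupling to a nucleon, which is the combination

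$$
K_{123}-\tfrac14\sum_{i\ne j}K_{iij}+\tfrac16\sum_iK_{iii}. \tag{11}
$$

Next we find the initial condition. In the three-quark singlet,

$$
\langle t_1^at_2^b\rangle=-\tfrac1{12}\delta^{ab},\qquad
\langle t_1^at_2^bt_3^c\rangle=\tfrac1{12}d^{abc}.
$$

Using $d^{abc}t^bt^c=\frac56t^a$ and $3\otimes3\otimes3=1\oplus8\oplus8\oplus10$, we get

$$
K_{123}(0)=9w_{10}=\frac{10}{3}-\frac5{12}\sum_{i<j}U_i^{ab}U_j^{ab}
+\frac12\,d^{abc}d^{a'b'c'}U_1^{aa'}U_2^{bb'}U_3^{cc'}, \tag{12}
$$

with $U_i=U(x_i)$. This correlator plays the role of the QGSM coupling $\varepsilon$.

Two quarks at the same point remain an antitriplet, and $3\otimes\bar3$ contains no decuplet. Thus $K_{122}(0)=0$, as Eq. (12) confirms. At $x_3=x_2$, Eq. (10) becomes the closed homogeneous equation

$$
\partial_\eta K_{122}=\frac{\bar\alpha_s}{2\pi}\int\!\frac{d^2x_4\,x_{12}^2}{x_{14}^2x_{24}^2}\,
[K_{144}+K_{422}-K_{122}].
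$$

Consequently

$$
K_{122}(\eta)=0\quad\text{for all }\eta\text{ and all }U, \tag{13}
$$

and the combination (11) equals $K_{123}$ itself.

We use the following published facts about the BKP eigenstates, which evolve as $e^{\omega\eta}$. They are labelled by a conformal spin $n$, a real parameter $\nu$, and an integral of motion $q_3$.

* The BLV states have $q_3=0$ and odd $n$, and they reach $\omega=0$. Their amputated wave functions are supported where two gluon positions coincide [11].
* For $n=0$, the largest eigenvalue is $\omega=-0.24717\,\bar\alpha_s$, attained at $\nu=0$, $q_3=\pm0.20526\,i$. This is the JW state, found by numerical solution of the exact quantization conditions [10, 19].

By Eq. (13), $K$ has no overlap with the BLV states. Moreover, integration over $b$ sets the momentum transfer to zero, and the azimuthal average then selects $n=0$. The highest available state is the JW one.

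It remains to check that no selection rule removes this state too. Take a weak field $U=e^{i\gamma}$, and multiply all Wilson lines by $U_3^\dagger$, which leaves $w_{10}$ unchanged. A term acting on a single quark cannot produce a decuplet. The leading amplitude is therefore the totally symmetric part of

$$
-[\gamma(x_1)-\gamma(x_3)]\otimes[\gamma(x_2)-\gamma(x_3)]\otimes1
$$

acting on the singlet. For $\gamma=\gamma_3(x)t^3+\gamma_8(x)t^8$ this gives

$$
w_{10}=\frac{W^2}{48}+O(\gamma^5),\qquad
W=\det\big(\gamma_3(x_i),\,\gamma_8(x_i),\,1\big)_{i=1,2,3}. \tag{14}
$$

Let $\Phi$ be the symmetric amputated JW wave function. It is proportional to the wave function itself times $|q_3|^2/(x_{12}^2x_{23}^2x_{31}^2)$, so it is nonzero at some triple of distinct points. Put narrow positive bumps $e_1,e_2,e_3$ at these points, and take $\gamma_3=e_1$, $\gamma_8=e_2\pm e_3$. The two overlaps $\int\Phi W^2$ differ by

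$$
-24\int\Phi\;e_1(x_1)^2\,e_2(x_2)\,e_3(x_3)\ne0 .
$$

So the JW state couples to a generic field. An accidental cancellation in the average over particular hadron wave functions could only make the decrease faster. Apart from that possibility,

$$
\int d^2b\;\overline K\;\propto\;e^{-0.24717\,\bar\alpha_s\eta} \tag{15}
$$

up to a power of $\eta$, to all orders in the pion field.

Finally we return to $F$. The term of order $\gamma^m$ in $S[U]$ contains $m$ colour-octet operators, so it takes the singlet into representations contained in $8^{\otimes m}$. The representations in $8\otimes8$ are $1$, $8$, $10$, $\overline{10}$ and $27$, and each satisfies $C_3=9j$. All others have $w_R=O(\gamma^6)$. Therefore, at every $\eta$,

$$
F=\tfrac19K+O(\gamma^6), \tag{16}
$$

while $F$ starts at order $\gamma^4$. Equations (15) and (16) give Eq. (1).

The derivative in Eq. (3) does not remove the leading term. It annihilates a component $c(y)e^{\omega\eta}$ only if $c\propto e^{\omega y}$. But $c(0)=0$, because a valence $q\bar q$ pair cannot compensate a decuplet.

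The intercept also does not depend on the details of rule (2). Any other assignment $j'_R=-j'_{\bar R}$ with $j'_{10}\neq0$ only multiplies the leading term of Eq. (16) by $j'_{10}$.

## 4. BARYON NUMBER TRANSFER IN THE LIMIT OF STRONG ABSORPTION

Unlike $K$, the flux $F$ receives multi-reggeon corrections. They are suppressed by powers of $\alpha_s$ at fixed $\alpha_s\eta$, but they can grow with $\eta$. To see what strong absorption does, we use the random colour ansatz [13]. The nucleon side has three quarks and $N$ gluons, the pion side has a $q\bar q$ pair and $M$ gluons, and all overall singlet states are equally likely.

Let $m_N(R)$ be the multiplicity of $R$ in $3^{\otimes3}\otimes8^{\otimes N}$. Let $m'_M(R)=m'_M(\bar R)$ be its multiplicity in $3\otimes\bar3\otimes8^{\otimes M}$. Then

$$
w_R\propto m_N(R)\,d_R\,h_M(R),\qquad
h_M(R)=\frac{m'_M(R)}{d_R\,m'_M(1)}
=\frac{\int dg\,(\chi_R/d_R)\,|\chi_3|^2\chi_8^M}{\int dg\,|\chi_3|^2\chi_8^M}. \tag{17}
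$$

For $M\to\infty$ the integrals concentrate at the centre of SU(3), and $h_M\to1$. This case corresponds to an independent random rotation of each nucleon parton. Its flux is

$$
F_N=\frac1{27\cdot8^N}\sum_{p>q}\mu_N(R)\,d_R\,j_R,\qquad \mu_N(R)=m_N(R)-m_N(\bar R). \tag{18}
$$

We will show that $F_N$ decreases strictly with $N$, and that

$$
\frac{80}{63(3N+4)}\le F_N\le\frac{80}{27(3N+8)},\qquad
\lim_{N\to\infty}NF_N=\frac{\sqrt3}{\pi}. \tag{19}
$$

Subtracting from $\sum_R m_N\chi_R=\chi_3^3\chi_8^N$ its complex conjugate gives

$$
\sum_{p>q}\mu_N(R)\,\xi_R=\chi_8^N,\qquad
\xi_R=\frac{\chi_R-\chi_{\bar R}}{\chi_{10}-\chi_{\overline{10}}}. \tag{20}
$$

Adding the reflection $k\leftrightarrow l$ to the Weyl group of SU(3) produces the Weyl group of $G_2$. The SU(3) roots become the short roots of $G_2$. The fundamental weights are $(1,1)$ and $(3,0)$, and their sum $(4,1)$ is the value of $(k,l)$ for the decuplet.

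By Weyl's character formula, $\xi_R$ is then the irreducible $G_2$ character with highest weight $(k,l)-(4,1)$. Its dimension is $d_RC_3/90$ and its quadratic Casimir is $r^2-7$. Also, $\chi_8$ is the character of the $G_2$ representation $1\oplus7$.

Thus $\mu_N(R)$ is a multiplicity in $(1\oplus7)^{\otimes N}$, and the numbers

$$
\pi_N(R)=\frac{\mu_N(R)\,d_R\,C_3(R)}{90\cdot8^N}
$$

form a probability distribution. Denoting its mean by $\langle\cdot\rangle_N$ and using Eq. (4), we have

$$
F_N=20\,\langle1/D\rangle_N . \tag{21}
$$

The first values are $10/27$, $5/24$ and $131/864$. The first of them is the familiar decuplet probability for three random quarks [8].

For the lower bound, note that the mean quadratic Casimir is additive in tensor products. It equals 6 on the representation 7, so $\langle r^2\rangle_N=7+21N/4$. Equation (5) and Jensen's inequality give $F_N\ge20/(9\langle r^2\rangle_N)$, which is the bound in Eq. (19).

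For the upper bound, put $f=d_Rj_R=kl(k^2-l^2)/6$. Multiplication by an octet gives $(k,l)$ twice, together with its shifts by $\pm(1,1)$, $\pm(2,-1)$ and $\pm(1,-2)$. Terms with a zero entry are absent. For $l=1$ the term $(k+1,-1)$ is also absent and cancels one copy of $(k,1)$. Direct summation gives, for $p>q$,

$$
8f(R)-\sum_{R'\subset R\otimes8}f(R')=3(k^2-l^2)-\tfrac12\,\delta_{l1}\,k(k+1)\;\ge\;\frac{162f}{D}. \tag{22}
$$

For $l\ge2$ the inequality follows from $3(k^2-l^2)=18f/(kl)$ and Eq. (5). For $l=1$ we have $k\ge4$, so the middle expression is at least $14f/k$, while $D\ge13k$.

Summing Eq. (22) with the nonnegative weights $\mu_N/(27\cdot8^{N+1})$ yields

$$
F_N-F_{N+1}\ge405\,\langle D^{-2}\rangle_N\ge\tfrac{81}{80}F_N^2 .
$$

Hence $F_N$ decreases and $1/F_{N+1}\ge1/F_N+81/80$. With $F_0=10/27$ this is the upper bound.

For the limit we use the central limit theorem for tensor powers ([20], Theorem 6). Take the $N$-th tensor power of a nontrivial representation of a compact simple Lie algebra, and choose an irreducible component with probability proportional to multiplicity times dimension. Its highest weight, divided by $\sqrt N$, converges in distribution. The limiting density is the squared product of the positive roots times the Gaussian with the covariance of the weights.

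The weights of $1\oplus7$ have variance $3/8$ per component. Let $\rho=r/\sqrt N$, and let $u\in(0,\pi/6)$ be the angle from the line $k=l$. Then

$$
d\pi_\infty\propto\rho^{13}e^{-4\rho^2/3}\sin^26u\;d\rho\,du,\qquad
D=3r^2\,\frac{\sin3u}{\sin u}. \tag{23}
$$

The singularity of $1/D$ at $\rho=0$ does not affect the limit. Since $G_2$ has dimension 14 and trivial centre, Laplace's method gives

$$
\mu_N(R)\le\dim\xi_R\int_{G_2}|\chi_8|^N\le{\rm const}\cdot r^6\,8^NN^{-7}.
$$

So $\pi_N\le{\rm const}\cdot r^{12}N^{-7}$, and the region $\rho<\delta$ contributes $O(\delta^{12})$ to $NF_N$, uniformly in $N$.

The mean of $\rho^{-2}$ in Eq. (23) is $2/9$. The mean of $\sin u/\sin3u$ is

$$
\frac{12}{\pi}\int_0^{\pi/6}\sin u\,(\sin3u+\sin9u)\,du=\frac{27\sqrt3}{40\pi}.
$$

Their product, multiplied by $20/3$, is $\sqrt3/\pi$. This completes the proof of Eq. (19).

Now let $N$ and $M$ grow with a fixed ratio. By Eq. (17),

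$$
F_{N,M}=\frac{20\,\langle h_M/D\rangle_N}{Z},\qquad
Z=\frac{\int dg\,\chi_3^3|\chi_3|^2\chi_8^{N+M}}{27\cdot8^N\int dg\,|\chi_3|^2\chi_8^M}.
$$

Near each central element write $g=e^{iX^at^a/\sqrt M}$, so that $(\chi_8/8)^M\to e^{-3X^2/16}$. The eight-dimensional Gaussian integrals give $Z\to(1+N/M)^{-4}$.

By Kirillov's character formula, $\chi_R/d_R$ tends to the average of $e^{i\lambda\cdot X}$ over an adjoint orbit with $|\lambda|=r/\sqrt M$. Hence $h_M\to e^{-4r^2/(3M)}$, uniformly for bounded $\rho$. Equation (17) also shows that $h_M$ is uniformly bounded. The radial integral $\int\rho^{11}e^{-4\rho^2/3}d\rho$ is therefore multiplied by $(1+N/M)^{-6}$, and

$$
F_{N,M}=\frac{\sqrt3}{\pi N}\Big(\frac{M}{N+M}\Big)^2\,[1+o(1)]. \tag{24}
$$

If the $N_g=N+M$ gluons are spread uniformly in rapidity, then $N=N_g\eta/Y$. For large $N_g$, in bins containing a fixed fraction of the gluons, the net spectrum per event is

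$$
\frac{dn_\Lambda}{dy}-\frac{dn_{\bar\Lambda}}{dy}\simeq\frac{\sqrt3\,v_0}{\pi N_gY}\Big(\frac{Y^2}{\eta^2}-1\Big). \tag{25}
$$

The numerical results of [13] were consistent with an exponential decrease away from the ends of the flux tube. Equation (24) shows that with many gluons the decrease is a power. Unlike Eq. (1), the results of this section depend on rule (2) for all representations.

## 5. COMPARISON WITH EARLIER VALUES AND WITH THE DATA

| Determination | $\alpha_{SJ}$ |
|---|---|
| QGSM fits [4–6] | 0.5 or 0.9 |
| Duality estimates [1, 7] | 0.5 or 0.26 |
| Decuplet exchange at lowest order [2] | 1 |
| Eq. (1) with $\alpha_s=0.2,\ 0.3,\ 0.5$ | 0.95, 0.93, 0.88 |

Of the two values left open in [6], the perturbative exchange corresponds to 0.9. Obtaining 0.5 from Eq. (1) would require $\alpha_s\simeq2.1$. At fixed $x_F$ in the pion hemisphere, and before absorption, the exchange contributes

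$$
A(\Lambda/\bar\Lambda)\propto s^{\,1-0.236\,\alpha_s-\alpha_P} \tag{26}
$$

up to logarithms, where $\alpha_P$ is the pomeron intercept. By Eq. (13) its coefficient vanishes for a pointlike diquark. This agrees qualitatively with the small fitted value $\varepsilon=0.024$ [5].

Equation (1) is not a claim that this exchange dominates existing data. The net-baryon yield at RHIC falls with beam rapidity with a slope $0.65\pm0.1$ [21]. The ALICE $\bar p/p$ ratios are described with an intercept near 0.5 and leave little room for a slowly falling term [22]. These data require lower-lying exchanges, such as those of [7], or strong absorption.

Absorption alone can change the apparent intercept considerably. At midrapidity the logarithmic slope of Eq. (25) is $16/(3Y)$, independently of $N_g$ and $v_0$. A local exponential fit would return

$$
\alpha_{SJ}^{\rm eff}=1-\frac{16}{3Y}, \tag{27}
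$$

which is about 0.24 at $Y=7$ and 0.5 at $Y=11$, although the model contains no such trajectory. These numbers only illustrate the effect, since Eq. (25) assumes many gluons.

We have made no fit to the data. We have also not evaluated Eq. (12) for a realistic pion, or included next-to-leading and running-coupling corrections, which may be large at soft scales.

## 6. CONCLUSIONS

With strings counted by total colour, the SJ exchange of leading logarithmic QCD is an odderon, as suggested in [9]. A pointlike quark pair cannot be part of a decuplet, and this removes the odderon with unit intercept. What remains is the JW state, with $\alpha_{SJ}=1-0.24717\,\bar\alpha_s$. For the Casimir-weighted flux $K$ this holds to all orders in the pion field.

When colour is completely randomized, the unweighted flux is given by Eqs. (19) and (24), and the net $\Lambda$ spectrum follows the power law (25). A measured rapidity slope can therefore be read as the SJ intercept only where absorption is known to be weak.

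## REFERENCES

1. G. C. Rossi and G. Veneziano, Nucl. Phys. B123 (1977) 507.
2. B. Z. Kopeliovich and B. G. Zakharov, Phys. Lett. B211 (1988) 221; Z. Phys. C43 (1989) 241.
3. D. Kharzeev, Phys. Lett. B378 (1996) 238.
4. G. H. Arakelyan, A. Capella, A. B. Kaidalov and Yu. M. Shabelski, Eur. Phys. J. C26 (2002) 81.
5. F. Bopp and Yu. M. Shabelski, hep-ph/0406158.
6. G. H. Arakelyan, C. Merino and Yu. M. Shabelski, *Λ-baryon production in π±N interactions*, hep-ph/0505100.
7. D. Frenklakh, D. Kharzeev, G. Rossi and G. Veneziano, arXiv:2405.04569.
8. G. T. Garvey, B. Z. Kopeliovich and B. Povh, hep-ph/0006325.
9. C. Merino, M. M. Ryzhinskiy and Yu. M. Shabelski, arXiv:0906.2659.
10. R. A. Janik and J. Wosiek, Phys. Rev. Lett. 82 (1999) 1092.
11. J. Bartels, L. N. Lipatov and G. P. Vacca, Phys. Lett. B477 (2000) 178.
12. I. Balitsky, Nucl. Phys. B463 (1996) 99; H. Weigert, Prog. Part. Nucl. Phys. 55 (2005) 461.
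13. S. Pratt, *Baryon transport in color flux tubes*, arXiv:2311.17906.
14. T. S. Biró, H. B. Nielsen and J. Knoll, Nucl. Phys. B245 (1984) 449.
15. S. Jeon and R. Venugopalan, Phys. Rev. D71 (2005) 125003.
16. R. E. Gerasimov and A. V. Grabovsky, arXiv:1212.1681; see also J. Bartels and L. Motyka, Eur. Phys. J. C55 (2008) 65.
17. Y. Hatta, E. Iancu, K. Itakura and L. McLerran, Nucl. Phys. A760 (2005) 172.
18. J. Bartels, Nucl. Phys. B175 (1980) 365; J. Kwieciński and M. Praszałowicz, Phys. Lett. B94 (1980) 413.
19. S. E. Derkachov, G. P. Korchemsky, J. Kotański and A. N. Manashov, Nucl. Phys. B645 (2002) 237.
20. G. Kuperberg, *Random words, quantum statistics, central limits, random matrices*, math/9909104.
21. N. Lewis et al., Eur. Phys. J. C84 (2024) 590.
22. ALICE Collaboration, Phys. Rev. Lett. 105 (2010) 072002.
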